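\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ii}{{\bf i}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\vac}{{\bf 1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Co}{\operatorname{\textsl{Co}}}
\newcommand{\Suz}{\operatorname{\textsl{Suz}}}
\newcommand{\afn}{{A^{f\natural}}}
\newcommand{\asz}{{A^{\rm Suz}}}
\newcommand{\caff}{c_{\rm aff}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{sthm}{Theorem}
\numberwithin{equation}{subsection}

\begin{document}

\title{An extremal property of super-moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
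We bound the dimension of the degree one subspace of a unitary $N=1$
super vertex operator algebra with no vectors of degree $1/2$, in
terms of the rank, and we determine when the bound is attained. This
characterizes the super-moonshine module for Conway's group with no
assumption of self-duality or rationality. We also prove that the
$N=1$ structures on any unitary super vertex operator algebra fall
into finitely many classes, each containing a unitary structure.
Finally we show that Duncan's uniqueness theorem has no analogue in
rank $14$, which disproves part of a conjecture of Johnson-Freyd.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Dun} Duncan constructed an $N=1$ super vertex operator
algebra (SVOA) $\afn$ whose automorphism group is Conway's group
$\Co_1$. He showed that three conditions single it out from the nice
rational $N=1$ SVOAs:
\begin{itemize}
\item self-dual
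\item rank $12$
\item no small elements
\end{itemize}
The last means that the subspace of degree $1/2$ vanishes. These
conditions force the degree one subspace to have dimension
$276=23\cdot 12$. We show here that this dimension is extremal, and
that extremality can take the place of self-duality. Set
\begin{equation*}
\rho(c)=\begin{cases}
13&\text{if $0<c<12$,}\\
23&\text{if $12\leq c\leq 36$,}\\
2c/3-1&\text{if $c\geq 36$.}
\end{cases}
\end{equation*}
Write $\asz$ for the $N=1$ SVOA of rank $11$ with automorphism group
$\Suz{:}2$ found by Johnson-Freyd \cite{JF}. We prove four theorems.

\begin{sthm}[\ref{ThmMain}]
Let $V$ be a unitary $N=1$ SVOA of rank $c>0$ with $V_{1/2}=0$. Then
$\dim V_1\leq c\rho(c)$. Equality holds just when $V$ is isomorphic to
$\asz$, $\afn$ or $\afn\otimes\afn$, or $c=3m/2$ and
$V_1\cong\gt{so}_m^{\oplus 3}$ for an integer $m\geq 24$. All these
cases occur.
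\end{sthm}

In particular $\dim V_1\leq 23c$ whenever $c<24$, and $\afn$ is the
only case of equality. No rationality, cofiniteness or self-duality is
assumed. For rational SVOAs of small growth (see \S\ref{SecRat}) we
can do without unitarity, and the resulting statement contains
Duncan's theorem as a special case.

\begin{sthm}[\ref{ThmRat}]
Let $V$ be a simple nice rational $N=1$ SVOA with $V_{1/2}=0$ and
growth at most $12$. Then $\dim V_1\leq 276$, with equality just when
$V\cong\afn$.
\end{sthm}

We require no compatibility between the unitary structure and the
$N=1$ structure. This is possible because of the next result, which
holds in every rank and allows small elements.

\begin{sthm}[\ref{ThmReal}]
The superconformal vectors in a unitary SVOA form finitely many orbits
under the group of inner automorphisms. Each orbit contains a real
vector.
\end{sthm}

After $12$, the next rank with a self-dual SVOA that has odd vectors
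but no small elements is $14$ (see \cite{HM}). Its even part is the
affine algebra of type $E_7\oplus E_7$ at level one. It is conjectured
in \cite{JF} that there is exactly one $N=1$ SVOA with this even part.
That is false.

\begin{sthm}[\ref{Thm14}]
There are at least two isomorphism classes of self-dual unitary $N=1$
SVOAs with rank $14$, no small elements, and even part
$V_{E_7\oplus E_7}$.
\end{sthm}

Duncan's theorem has been extended before in two directions. One keeps
self-duality. Duncan and Mack-Crane \cite{DMC} characterize the
underlying SVOA without using the $N=1$ structure, and self-dual SVOAs
are classified up to rank $12$ in \cite{CDR}, and up to rank $24$,
apart from the uniqueness of shorter moonshine, by H\"ohn and M\"oller
\cite{HM}. These arguments rest on modular invariance. The other
direction prescribes the even part. Johnson-Freyd \cite{JF} classifies
the unitary $N=1$ SVOAs without small elements whose even part is an
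affine algebra, leaving three cases of type $E$ open.
Theorem~\ref{ThmMain} makes neither kind of assumption. As in
\cite{DM04} and \cite{Dun} we study the ratio of dual Coxeter number
to level for the simple ideals of $V_1$, but we control it by
supersymmetry instead of modular forms. The uniqueness of the
superconformal vector on the two lattice SVOAs underlying $\afn$ and
$\asz$ is quoted from \cite{Dun} and \cite{JF}, and is not reproved.

\medskip

We recall what we need about SVOAs in \S\ref{SecSVOA}. In
\S\ref{SecSC} we prove Theorem~\ref{ThmReal}, combining a rigidity
argument like that for semisimple Lie algebras \cite{NR} with the
minimal vector method of Kempf and Ness \cite{KN}. The inequality is
proved in \S\ref{SecV1}. Large ideals of type $A$ are the main
difficulty there, since a bound for each ideal separately does not
suffice. We treat equality in \S\ref{SecUniq} and rank $14$ in
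\S\ref{Sec14}.

Some questions remain open. We do not find the maximum of $\dim V_1$
in the ranks where our bound is not attained, nor the exact number of
classes in rank $14$. We also do not settle the rest of the conjecture
of \cite{JF}, that there is no $N=1$ SVOA with even part of type $E_7$
or $E_8$ at level two.

\subsection{Notation}

We work over $\CC$, so $\afn$ denotes the complexification of the
object so named in \cite{Dun}. An SVOA $V$ is graded by
$\tfrac12\ZZ_{\geq0}$, with $V_0=\CC\vac$ and each $V_n$ finite
dimensional, and $V_n$ has the parity of $2n$. The conformal element
is $\omega$, and the rank is the central charge $c$. For $u\in V_d$ we
write
\begin{equation*}
Y(u,z)=\sum_n u_{(n)}z^{-n-1}=\sum_r u(r)z^{-r-d},
\end{equation*}
and $L(n)=\omega(n)$. As in \cite{Dun}, nice means $C_2$-cofinite with
a grading of this kind, and rational means that the even part is
rational. Finite groups are named as in \cite{ATLAS}.

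\section{SVOA structure}\label{SecSVOA}

\subsection{$N=1$ SVOAs}

Let $a,b\in V_{3/2}$ and $x\in V_1$. Skew-symmetry gives
\begin{gather}
a_{(0)}b=b_{(0)}a-L(-1)b_{(1)}a,\qquad a_{(1)}b=-b_{(1)}a,\qquad
a_{(2)}b=b_{(2)}a,\label{Skew}\\
x(0)a=-a(-\tfrac12)x+L(-1)a(\tfrac12)x,\label{Skewx}
\end{gather}
and the commutator formula gives
\begin{equation}\label{Comm}
\{a(r),b(-r)\}=(a_{(0)}b)(0)+(r+\tfrac12)(a_{(1)}b)(0)
+\tfrac12(r^2-\tfrac14)(a_{(2)}b)(0).
\end{equation}
A vector $\tau\in V_{3/2}$ is {\em superconformal} if
\begin{equation}\label{SC}
L(1)\tau=0,\qquad \tau_{(0)}\tau=2\omega,\qquad
\tau_{(2)}\tau=\tfrac23c\vac.
\end{equation}
Equivalently, the $G(r)=\tau(r)$ and the $L(n)$ satisfy the
Neveu--Schwarz relations. In particular $G(\pm\tfrac12)^2=L(\pm1)$ and
$\{G(\tfrac12),G(-\tfrac12)\}=2L(0)$. An {\em $N=1$ SVOA} is an SVOA
with a chosen superconformal vector.

If $V_{1/2}=0$ then $G(\tfrac12)V_1=0$, so $L(1)V_1=0$, and
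(\ref{Skewx}) becomes
\begin{equation}\label{Ward}
x(0)\tau=-G(-\tfrac12)x\qquad(x\in V_1).
\end{equation}
This vector is non-zero for $x\neq0$, because
$G(\tfrac12)G(-\tfrac12)x=2x$.

We will use one standard example \cite{GO}. Let $\gt{s}$ be a
semisimple Lie algebra. The free fermion SVOA generated by $\gt{s}$,
with its Killing form, has a superconformal vector that is cubic in
the generators and fixed by $\Aut(\gt{s})$. Its coefficients are
proportional to the structure constants of $\gt{s}$.

\subsection{Unitary SVOAs}\label{SecUnit}

We refer to \cite{CGH} for unitary SVOAs. Such an SVOA is simple, and
has a positive definite Hermitian form with $\|\vac\|=1$, which we
take to be linear in the second variable. On the quasi-primary vectors
of each degree there is an antilinear involution $u\mapsto\bar u$ such
that $u(r)^*=\bar u(-r)$. We call $u$ {\em real} if $\bar u=u$. The
vector $\omega$ is real, $L(1)V_1=0$, and $L(-1)$ is injective on
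$V_n$ for $n>0$. Lattice SVOAs are unitary. An $N=1$ SVOA is called
unitary when its underlying SVOA is.

\begin{lem}\label{LemPair}
Let $V$ be unitary and let $w\in V_{3/2}$ be quasi-primary. For
$x\in V_1$ and $e\in V_2$ we have
\begin{equation*}
\lab x,w_{(1)}\bar w\rab=\lab x(0)w,w\rab,\qquad
\lab e,\bar w_{(0)}w\rab=\lab e(0)w,w\rab.
\end{equation*}
\end{lem}
\begin{proof}
By (\ref{Skew}) the first left side is
$-\lab x,\bar w(\tfrac12)w\rab=-\lab w(-\tfrac12)x,w\rab$. The second
is $\lab w(\tfrac12)e,w\rab$. By skew-symmetry, $-w(-\tfrac12)x$ and
$w(\tfrac12)e$ agree with $x(0)w$ and $e(0)w$ modulo the image of
$L(-1)$. That image is orthogonal to $w$.
\end{proof}

We recall the standard consequences of the Sugawara and coset
constructions (see \cite[Ch.~11, 12]{Kac} and \cite{CGH}). In a
unitary SVOA the Lie algebra $V_1$ is the orthogonal direct sum of its
center $\gt{z}$ and its simple ideals. A simple ideal $\gt{g}$ has a
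positive integral level $k$, and $V$ is a sum of integrable highest
weight modules for its affinization. With $h^\vee$ the dual Coxeter
number of $\gt{g}$, put
\begin{equation*}
c_{\gt{g}}=\frac{k\dim\gt{g}}{k+h^\vee},\qquad
\rho_{\gt{g}}=\frac{\dim\gt{g}}{c_{\gt{g}}}=1+\frac{h^\vee}{k},\qquad
\caff=\dim\gt{z}+\sum_{\gt{g}}c_{\gt{g}}.
\end{equation*}
Then $c_{\gt{g}}$ is at least the Lie rank of $\gt{g}$. Also
$c\geq\caff$, with equality only if $\omega$ is the Sugawara element
of $V_1$. If $L^{\gt{g}}(0)$ is the Sugawara grading operator of
$\gt{g}$, and $h\in V_1$ is real and non-zero, then
\begin{equation}\label{Pos}
L(0)\geq L^{\gt{g}}(0),\qquad L(0)\geq\frac{h(0)^2}{2\|h\|^2}.
\end{equation}

\subsection{Lattice SVOAs}\label{SecLatt}

For $\gt{g}$ simply laced with root lattice $Q$, the simple affine
algebra of level one is the lattice algebra $V_Q$. For any positive
definite even lattice $Q$, the irreducible $V_Q$-modules are simple
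currents indexed by $Q^*/Q$ \cite{Don}. It follows from the theory of
simple current extensions (see \cite{DLM}, \cite{DM97}) that a simple
SVOA containing $V_Q$, with the same conformal element, is isomorphic
to $V_L$ for an integral lattice $Q\subset L\subset Q^*$.

We quote two uniqueness results.
\begin{itemize}
\item The SVOA $V_{D_{12}^+}$ has exactly one $N=1$ structure up to
isomorphism, namely $\afn$ \cite[\S5]{Dun}.
\item There is exactly one unitary $N=1$ SVOA with real superconformal
vector, no small elements, and even part $V_{A_{11}}$ \cite{JF}. This
is $\asz$.
\end{itemize}

\section{Superconformal vectors}\label{SecSC}

In this section $V$ is a unitary SVOA, possibly with small elements.
Let $X\subset V_{3/2}$ be the algebraic set defined by (\ref{SC}). Let
$H$ be the group of inner automorphisms, generated by the $\exp(x(0))$
for $x\in V_1$. We use the classical topology on $X$.

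\subsection{Rigidity}

\begin{prop}\label{PropRigid}
The group $H$ has finitely many orbits on $X$, and each is closed in
$V_{3/2}$.
\end{prop}
\begin{proof}
Let $\delta$ be a Zariski tangent vector to $X$ at $\tau$. Then
$L(1)\delta=0$ and $\tau_{(0)}\delta+\delta_{(0)}\tau=0$. Put
$x=G(\tfrac12)\delta\in V_1$. By (\ref{Skew}) the second equation says
$2G(-\tfrac12)\delta=L(-1)x$, that is,
\begin{equation*}
G(-\tfrac12)\bigl(2\delta-G(-\tfrac12)x\bigr)=0.
\end{equation*}
The square of $G(-\tfrac12)$ is $L(-1)$, which is injective on
$V_{3/2}$. Hence $2\delta=G(-\tfrac12)x$. Since
$G(\tfrac12)x=L(1)\delta=0$, equation (\ref{Skewx}) gives
$\delta=-\tfrac12x(0)\tau$.

So every tangent vector to $X$ at $\tau$ is tangent to the orbit
$H\tau$. Near $\tau$, the set $X$ lies in a complex manifold whose
tangent space is that of $X$. By the inverse function theorem, $H\tau$
contains a neighborhood of $\tau$ in $X$. Thus all orbits are open in
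$X$, and therefore also closed. There are finitely many because an
algebraic set has finitely many connected components.
\end{proof}

\subsection{Reality}

\begin{thm}\label{ThmReal}
The superconformal vectors in a unitary SVOA form finitely many orbits
under the group of inner automorphisms. Each orbit contains a real
vector.
\end{thm}
\begin{proof}
By Proposition~\ref{PropRigid} a given orbit contains a vector $\tau$
of least norm. We show that $\tau$ is real. For real $x\in V_1$ the
operator $x(0)$ is self-adjoint, and differentiating
$\|\exp(tx(0))\tau\|^2$ at $t=0$ gives $\lab x(0)\tau,\tau\rab=0$. The
real vectors span $V_1$, so $\tau_{(1)}\bar\tau=0$ by
Lemma~\ref{LemPair}.

Write $\tau=a+\ii b$ with $a$ and $b$ real. By (\ref{Skew}) we have
$\tau_{(1)}\bar\tau=-2\ii a_{(1)}b$. So $a_{(1)}b=0$, and then
$a_{(0)}b=b_{(0)}a$. Taking adjoints in the Neveu--Schwarz relations
shows that $\bar\tau$ is superconformal too. Therefore
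\begin{equation*}
0=\tau_{(0)}\tau-\bar\tau_{(0)}\bar\tau=4\ii a_{(0)}b.
\end{equation*}
We have shown that $a(\pm\tfrac12)b=0$. Now average the relation
$\{G(\tfrac12),G(-\tfrac12)\}=2L(0)$ over $\tau$ and $\bar\tau$ to get
\begin{equation*}
\{a(\tfrac12),a(-\tfrac12)\}-\{b(\tfrac12),b(-\tfrac12)\}=2L(0).
\end{equation*}
Apply this to $b$ and pair with $b$. The result is
$-\|b(\tfrac12)b\|^2-\|b(-\tfrac12)b\|^2=3\|b\|^2$, so $b=0$.
\end{proof}

\begin{rmk}
The orbit analysis in \cite[\S5.2]{Dun} and the classification in
\cite{JF} concern real superconformal vectors. Theorem~\ref{ThmReal}
extends both to complex ones. Together with \cite{HM} and \cite{Gau}
it also shows that the self-dual $N=1$ SVOAs of rank at most $23$ that
are nice in the sense of \cite{HM} are finite in number, and that each
has a unitary structure making $\tau$ real.
\end{rmk}

\section{Structure of $V_1$}\label{SecV1}

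Throughout this section $V$ is a unitary $N=1$ SVOA of rank $c>0$ with
$V_{1/2}=0$. By Theorem~\ref{ThmReal} we may assume that $\tau$ is
real. Then $\|\tau\|^2=2c/3$, and (\ref{Ward}) gives
\begin{equation}\label{Isom}
\|x(0)\tau\|^2=2\|x\|^2\qquad(x\in V_1).
\end{equation}

\subsection{Simple ideals}

Let $\gt{g}$ be a simple ideal of $V_1$ of level $k$. Its positive
modes annihilate $V_{3/2}$, because $V_{1/2}=0$. So the highest weight
$\mu$ of any irreducible $\gt{g}$-submodule of $V_{3/2}$ is integrable
at level $k$. The operator $L^{\gt{g}}(0)$ acts on such a submodule as
the conformal weight $h_\mu$, and $h_\mu\leq3/2$ by (\ref{Pos}). Write
$\tau=\sum\tau_\mu$ for the isotypic decomposition of $\tau$.

\begin{lem}\label{LemCas}
We have $\sum_\mu h_\mu\|\tau_\mu\|^2=c_{\gt{g}}$. In particular
$c_{\gt{g}}\leq\tfrac23c\max\{h_\mu\mid\tau_\mu\neq0\}$.
\end{lem}
\begin{proof}
Let $\{x_i\}$ be a real orthonormal basis of $\gt{g}$. On $V_{3/2}$ we
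have $L^{\gt{g}}(0)=\frac{k}{2(k+h^\vee)}\sum_ix_i(0)^2$. Now apply
(\ref{Isom}) to compute $\lab\tau,L^{\gt{g}}(0)\tau\rab$.
\end{proof}

We need the following data at level one.
\begin{equation*}
\begin{array}{c|c|c|l}
\gt{g}&c_{\gt{g}}&\rho_{\gt{g}}&h_\mu\\ \hline
\gt{sl}_n&n-1&n+1&a(n-a)/2n\quad(0\leq a<n)\\
\gt{so}_m&m/2&m-1&0,\ 1/2,\ m/16\\
E_6&6&13&0,\ 2/3\\
E_7&7&19&0,\ 3/4\\
E_8&8&31&0
\end{array}
\end{equation*}

\begin{lem}\label{LemIdeals}
Let $\gt{g}$ be a simple ideal of $V_1$ of level $k$.
\begin{enumerate}
\item If $\gt{g}$ is exceptional then $\rho_{\gt{g}}\leq19$. If also
$\rho_{\gt{g}}\geq13$ then $c>12$.
\item If $\gt{g}$ is symplectic, or is classical with $k\geq2$, then
$c_{\gt{g}}>2\rho_{\gt{g}}-7$.
\item Let $\gt{g}=\gt{so}_m$ and $k=1$. If $8\leq m\leq24$ then
$c\geq12$. If $m\geq25$ then $c\geq3m/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The exceptional cases with $\rho_{\gt{g}}\geq13$ are $E_6$, $E_7$
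and $E_8$ at level one, and $E_8$ at level two. Lemma~\ref{LemCas}
gives $c\geq27/2$ and $c\geq14$ in the first two, and excludes the
third. In the last, $\rho_{\gt{g}}=16$ and $c_{\gt{g}}=31/2$.

(2) This is purely numerical. For $\gt{sp}_{2n}$ at level one,
$\rho_{\gt{g}}=n+2$ and $c_{\gt{g}}=2n-3+6/(n+2)$. Every classical
algebra has $\dim\gt{g}\geq(h^\vee)^2/2$. If $k\geq2$ then
$h^\vee\geq2(\rho_{\gt{g}}-1)$, so
$c_{\gt{g}}\geq2(\rho_{\gt{g}}-1)^2/\rho_{\gt{g}}>2\rho_{\gt{g}}-4$.

(3) If $8\leq m\leq24$ then every $h_\mu$ is at most $m/16$. If
$m\geq25$ then $m/16>3/2$, so every $h_\mu$ that occurs is at most
$1/2$. Apply Lemma~\ref{LemCas}.
\end{proof}

\subsection{Ideals of type $A$}

For $\gt{sl}_n$ at level one with $n$ large, the third exterior power
of the natural module has conformal weight just below $3/2$. So
Lemma~\ref{LemCas} alone only bounds $c$ below by about $n$. We will
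show that $\tau$ has no component in this module.

\begin{lem}\label{LemCharge}
Let $w\in V_{3/2}$ be a unit vector with $w(r)w=0$ for all
$r\geq-7/2$. Then $J=w_{(1)}\bar w$ is real, $\|J\|^2=3$, and the
eigenvalues of $J(0)$ on $V_{3/2}$ are integers.
\end{lem}
\begin{proof}
Note that $w$ is quasi-primary since $V_{1/2}=0$. By
Lemma~\ref{LemPair} the number $\lab x,J\rab$ is real for all real
$x\in V_1$, so $J$ is real. The vector
$T=w_{(0)}\bar w-\tfrac12L(-1)J$ is quasi-primary, and (\ref{Skew})
gives
\begin{equation*}
\bar w_{(1)}w=-J,\qquad \bar w_{(0)}w=T-\tfrac12L(-1)J.
\end{equation*}
For a unit vector $u$ and $r\in\ZZ+\tfrac12$ put
$f_u(r)=\|w(r)u\|^2+\|\bar w(-r)u\|^2$. By (\ref{Comm}),
\begin{equation}\label{Quad}
f_u(r)=\lab u,T(0)u\rab+r\lab u,J(0)u\rab+\tfrac12(r^2-\tfrac14).
\end{equation}

Take $u=w$. For $r\leq-5/2$ the vector $\bar w(-r)w$ has negative
degree. So $f_w$ vanishes at $-5/2$ and $-7/2$, and hence
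$f_w(r)=\tfrac12(r+\tfrac52)(r+\tfrac72)$. Comparing linear terms
gives $\lab w,J(0)w\rab=3$. Evaluating at $r=-1/2$ and $r=1/2$ gives
\begin{equation*}
\|J\|^2=3,\qquad \|T\|^2+\tfrac12\|J\|^2=6,
\end{equation*}
so $\|T\|^2=9/2$.

The vector $e=J(-1)J$ is quasi-primary with $\|e\|^2=18$, and
$e(0)=J(0)^2$ on $V_{3/2}$. By Lemma~\ref{LemPair},
\begin{equation*}
\lab e,T\rab=\|J(0)w\|^2\geq\lab w,J(0)w\rab^2=9=\|e\|\,\|T\|.
\end{equation*}
Equality holds in the Cauchy--Schwarz inequality, so $T=\tfrac12e$.

Now let $u\in V_{3/2}$ be a unit vector with $J(0)u=qu$. Then
(\ref{Quad}) reads $f_u(r)=\tfrac12\bigl((q+r)^2-\tfrac14\bigr)$. This
is non-negative for all $r\in\ZZ+\tfrac12$, which forces $q\in\ZZ$.
\end{proof}

\begin{prop}\label{PropA}
If $V_1$ has an ideal $\gt{sl}_n$ of level one with $n\geq19$, then
$2c/3>n+1$.
\end{prop}
\begin{proof}
We have $a(n-a)/2n>3/2$ for $4\leq a\leq n-4$. So
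$V_{3/2}=\bigoplus_{|a|\leq3}M_a$, where $M_a$ is a multiple of
$\Lambda^a\CC^n$ for $a\geq0$, and of the dual of $\Lambda^{-a}\CC^n$
for $a<0$. For $a=1,2,3$ let $N_a$ be the squared norm of the
projection of $\tau$ to $M_a\oplus M_{-a}$. Lemma~\ref{LemCas} says
that
\begin{equation}\label{CasA}
\sum_{a=1}^3a(n-a)N_a=2n(n-1).
\end{equation}

We claim that $N_3=0$. Suppose not. Applying the diagram automorphism
if necessary, we may pick a unit highest weight vector $w\in M_3$.
Regard its weight $\lambda$ as a real element of the Cartan
subalgebra, so that $\|\lambda\|^2=3-9/n$. The vectors $w(r)w$ have
weight $2\lambda$. By (\ref{Pos}) they vanish unless their degree
$3/2-r$ is at least $2\|\lambda\|^2=6-18/n>5$. So
Lemma~\ref{LemCharge} applies to $w$.

By Lemma~\ref{LemPair} the projection of $J$ to $\gt{sl}_n$ is
$\lambda$. Hence $j=J-\lambda$ is real, commutes with $\gt{sl}_n$, and
has $\|j\|^2=9/n$. The eigenvalues of $\lambda(0)$ on $M_a$ lie in
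$-3a/n+\ZZ$, so those of $j(0)$ lie in $3a/n+\ZZ$. As $9/n<1/2$, they
have absolute value at least $3|a|/n$. Now (\ref{Isom}) gives
\begin{equation*}
\frac{18}{n}=\|j(0)\tau\|^2\geq\frac{9}{n^2}\sum_{a=1}^3a^2N_a,
\end{equation*}
so $\sum a^2N_a\leq2n$. But $a(n-a)\leq a^2(n-1)$, and this inequality
is strict for $a=3$. Since $N_3>0$, the left side of (\ref{CasA}) is
less than $2n(n-1)$. This contradiction proves the claim.

Lemma~\ref{LemCas} now gives $n-1\leq\tfrac23c\,(n-2)/n$, and
$n(n-1)/(n-2)>n+1$.
\end{proof}

\subsection{The bound}

\begin{prop}\label{PropBound}
We have $\dim V_1\leq c\rho(c)$. If equality holds then $\omega$ is
the Sugawara element, all levels are one, and $V_1$ is $\gt{sl}_{12}$,
$\gt{so}_{24}$, $\gt{so}_{24}^{\oplus2}$, or $\gt{so}_m^{\oplus3}$
with $m\geq24$.
\end{prop}
\begin{proof}
Put $\rho=\rho(c)$ and $\Delta=c\rho-\dim V_1$. Then
\begin{equation}\label{Defect}
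\Delta=(c-\caff)\rho+(\dim\gt{z})(\rho-1)
+\sum_{\gt{g}}c_{\gt{g}}(\rho-\rho_{\gt{g}}).
\end{equation}
Each term is a non-negative {\em weight} times a {\em coefficient},
and the weights $c-\caff$, $\dim\gt{z}$ and $c_{\gt{g}}$ add up to
$c$.

Suppose first that $c<12$, so that $\rho=13$. By
Lemma~\ref{LemIdeals}, a simple ideal with $\rho_{\gt{g}}\geq13$ must
be $\gt{sl}_n$ at level one with $n\geq12$. Since $n-1\leq c$ we have
$n=12$ and $\rho_{\gt{g}}=13$. So $\Delta\geq0$, and equality forces
$V_1=\gt{sl}_{12}$ and $c=\caff$.

From now on let $c\geq12$, so that $\rho=\max\{23,2c/3-1\}$.
Exceptional ideals have $\rho_{\gt{g}}<\rho$. So do the ideals of
Lemma~\ref{LemIdeals}(2), because for these
$2c/3-1>(4\rho_{\gt{g}}-17)/3\geq\rho_{\gt{g}}$ once
$\rho_{\gt{g}}\geq17$. By Lemma~\ref{LemIdeals}(3), an ideal
$\gt{so}_m$ of level one satisfies
\begin{equation}\label{SoBound}
\rho_{\gt{g}}=m-1\leq\rho.
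\end{equation}

Assume that there is no ideal $\gt{sl}_n$ of level one with
$n+1\geq\rho$. Then all coefficients in (\ref{Defect}) are
non-negative, so $\Delta\geq0$. If $\Delta=0$ then $c=\caff$, and
$V_1$ is a sum of $s$ copies of $\gt{so}_m$ at level one, where
$m=\rho+1$ and $c=sm/2$. If $c\leq36$ this gives $m=24$ and $s\leq3$.
If $c>36$ it gives $m=2c/3$ and $s=3$.

It remains to show that $\Delta>0$ when there is an ideal $\gt{sl}_n$
of level one with $n+1\geq\rho$. In this case $n\geq22$, and
Proposition~\ref{PropA} gives
\begin{equation*}
n<2c/3-1\leq\rho\leq n+1.
\end{equation*}
Put $\varepsilon=n+1-\rho$ and $r=c-(n-1)$. Then
\begin{equation*}
0\leq\varepsilon<1,\qquad \frac{n+5}{2}<r\leq\frac{n+8}{2}.
\end{equation*}
We have $\Delta=D-(n-1)\varepsilon$, where $D$ is the sum of the terms
of (\ref{Defect}) other than the one for $\gt{sl}_n$. Their weights
add up to $r$. If all their coefficients are at least $2$ then
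$D\geq2r>n+5$, and we are done.

Otherwise there is a second simple ideal $\gt{g}$ with
$\rho_{\gt{g}}>\rho-2$. Thus $\rho_{\gt{g}}>21$ and
$\rho_{\gt{g}}>n-2$, while $c_{\gt{g}}\leq r$. The ideal $\gt{g}$ is
not exceptional, by Lemma~\ref{LemIdeals}(1). It is not as in
Lemma~\ref{LemIdeals}(2), for then $c_{\gt{g}}>2n-11>r$. It is not of
type $A$ at level one, for then $c_{\gt{g}}>n-4>r$. So it is
$\gt{so}_m$ at level one, and (\ref{SoBound}) gives
\begin{equation*}
n\leq m\leq n+2-\varepsilon.
\end{equation*}
Its term in (\ref{Defect}) is non-negative. The terms still remaining
have total weight $r'=r-m/2$, and $3/2<r'\leq4$. Any simple ideal
among them has Lie rank at most $4$, and so has dual Coxeter number at
most $9$. All the remaining coefficients are therefore at least
$\rho-10$, and $D\geq r'(\rho-10)>0$. This suffices if
$\varepsilon=0$. If $\varepsilon>0$ then $m\leq n+1$, so $r'>2$ and
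$D>2(n-10)>n-1$. In both cases $\Delta>0$.
\end{proof}

\section{Uniqueness}\label{SecUniq}

\subsection{Unitary SVOAs}

\begin{lem}\label{LemRecog}
Let $V$ be a simple $N=1$ SVOA with $V_{1/2}=0$ that contains $V_Q$
with the same conformal element. If $Q=D_{12}$ then $V\cong\afn$. If
$Q=D_{12}\oplus D_{12}$ then $V\cong\afn\otimes\afn$. If $Q=A_{11}$
then $V\cong\asz$.
\end{lem}
\begin{proof}
By \S\ref{SecLatt} we have $V\cong V_L$ for an integral lattice
$Q\subset L\subset Q^*$ with no vectors of norm $1$. By (\ref{Ward})
every simple summand of the Lie algebra of $Q$ acts non-trivially on
$V_{3/2}$. So for each irreducible summand of $Q$, some vector of norm
$3$ in $L$ is not orthogonal to it.

The three non-trivial cosets of $D_{12}$ in its dual have minimal
norms $1$, $3$ and $3$. For $Q=D_{12}$ it follows that $L$ contains a
copy of the unimodular lattice $D_{12}^+$, and hence equals it. Now
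Duncan's result recalled in \S\ref{SecLatt} applies.

For $Q=D_{12}\oplus D_{12}$, a coset of odd norm is non-trivial in
exactly one of the two factors. So $L=D_{12}^+\oplus D_{12}^+$. Then
$\tau=\tau'\otimes\vac+\vac\otimes\tau''$. The two summands
anticommute, so (\ref{SC}) shows that $\tau'$ and $\tau''$ are
superconformal in the two tensor factors. Apply the first case to
each.

For $Q=A_{11}$ the $a$th coset has minimal norm $a(12-a)/12$, which is
an integer only for $a=0,6$. So the even part of $V$ is $V_{A_{11}}$.
By Theorem~\ref{ThmReal} we may take $\tau$ to be real, and then
Johnson-Freyd's result recalled in \S\ref{SecLatt} applies.
\end{proof}

\begin{thm}\label{ThmMain}
Let $V$ be a unitary $N=1$ SVOA of rank $c>0$ with $V_{1/2}=0$. Then
$\dim V_1\leq c\rho(c)$. Equality holds just when $V$ is isomorphic to
$\asz$, $\afn$ or $\afn\otimes\afn$, or $c=3m/2$ and
$V_1\cong\gt{so}_m^{\oplus 3}$ for an integer $m\geq 24$. All these
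cases occur.
\end{thm}
\begin{proof}
The inequality, and the necessity of the listed conditions, follow
from Proposition~\ref{PropBound} and Lemma~\ref{LemRecog}. Conversely,
in the listed cases $\dim V_1$ is $13\cdot11$, $23\cdot12$,
$23\cdot24$ and $(m-1)\cdot3m/2$, respectively.

The last case is realized by a family that appears in \cite{JF}. Take
$3m$ free fermions $\psi^1_i,\psi^2_i,\psi^3_i$ for $1\leq i\leq m$.
The superconformal vector attached to $\gt{sl}_2^{\oplus m}$ is a
multiple of $\sum_i\psi^1_i\psi^2_i\psi^3_i$. It is fixed by the
four-group that changes the signs of two of the three families. The
fixed subalgebra of this group is unitary of rank $3m/2$, has no small
elements, and has degree one subspace $\gt{so}_m^{\oplus3}$.
\end{proof}

\begin{rmk}
Neither hypothesis can simply be omitted. The free fermion SVOA on a
semisimple Lie algebra has $\dim V_1=c(2c-1)$. The tensor product of
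$\afn$ with the non-unitary $N=1$ minimal model of rank $-21/4$ has no
small elements, has rank $27/4$, and has $\dim V_1=276$.
\end{rmk}

\subsection{Rational SVOAs}\label{SecRat}

Define the {\em growth} of an SVOA $V$ to be
\begin{equation*}
\gamma(V)=\limsup_{y\to0^+}\ \frac{12y}{\pi}
\log\sum_n(\dim V_n)e^{-2\pi ny}.
\end{equation*}
For a Heisenberg algebra, or a simple affine algebra of positive
integral level, the limit exists and is the rank \cite[Ch.~13]{Kac}.
For a vertex algebra generated by a non-zero Virasoro element the
growth is $1$, or is $1-6/pq\geq2/5$ in the case of a minimal model
\cite{FF}. For a simple nice rational SVOA, Zhu's theorem \cite{Zhu}
bounds the growth by the effective central charge of the even part.

\begin{thm}\label{ThmRat}
Let $V$ be a simple nice rational $N=1$ SVOA with $V_{1/2}=0$ and
$\gamma(V)\leq12$. Then $\dim V_1\leq276$, with equality just when
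$V\cong\afn$.
\end{thm}
\begin{proof}
We have $L(1)V_1=0$, so the even part of $V$ is strongly rational, as
in \cite[\S5.1]{Dun}. By \cite{DM04} and \cite{DM06}, the Lie algebra
$V_1$ is reductive, and it generates a tensor product $U$ of a
non-degenerate Heisenberg algebra and simple affine algebras of
positive integral levels. Define $c_{\gt{g}}$, $\rho_{\gt{g}}$ and
$\caff$ as in \S\ref{SecUnit}.

Let $\omega_U$ be the Sugawara element. The Virasoro element
$\omega-\omega_U$ generates a subalgebra $W$ commuting with $U$, and
$U\otimes W$ embeds in $V$ because $U$ is simple. Hence
$\caff+\gamma(W)\leq12$. So $\caff\leq12$, with equality only if
$\omega=\omega_U$.

By the table in \S\ref{SecV1} and the numerical inequality of
Lemma~\ref{LemIdeals}(2), a simple ideal with $\rho_{\gt{g}}\geq23$
and $c_{\gt{g}}\leq12$ is $\gt{so}_{24}$ or $E_8$ at level one. An
ideal $E_8$ of level one would act trivially on $V_{3/2}$, since its
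positive modes annihilate that space. This contradicts (\ref{Ward}).
Therefore $\dim V_1\leq23\caff\leq276$. Equality forces $U=V_{D_{12}}$
and $\omega=\omega_U$, and then $V\cong\afn$ by Lemma~\ref{LemRecog}.
\end{proof}

A self-dual nice rational SVOA of rank $12$ with no small elements has
character $q^{-1/2}\prod_{n\geq0}(1+q^{n+1/2})^{24}-24$, by
\cite[\S5.1]{Dun}. It therefore has growth $12$ and $\dim V_1=276$.
So the hypotheses of Duncan's theorem imply those of the equality case
of Theorem~\ref{ThmRat}.

\section{Rank $14$}\label{Sec14}

In this section $E_7$ also denotes the root lattice, and $\gt{e}_7$
the Lie algebra. Put
\begin{equation*}
L=\{(u,v)\in E_7^*\oplus E_7^*\mid u-v\in E_7\}.
\end{equation*}
This is an odd unimodular lattice with minimal norm $2$ and even
sublattice $E_7\oplus E_7$. So $V_L$ is a self-dual unitary SVOA of
rank $14$ with no small elements, and
$(V_L)_1=\gt{e}_7\oplus\gt{e}_7$. Its group $H$ of inner automorphisms
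is a quotient of $E_7(\CC)\times E_7(\CC)$, and is normal in
$\Aut(V_L)$.

\subsection{Construction}

Johnson-Freyd \cite[\S6.2]{JF} constructs a superconformal vector
$\tau_1\in V_L$ that is fixed by a subgroup $S\cong U_3(8)$ of $H$
acting irreducibly on each copy of $\gt{e}_7$. He gives other
constructions in \cite[\S6.1]{JF}, and leaves open whether the results
are isomorphic. We need a vector with a large elementary abelian group
of symmetries. We do not claim that the one below differs from those
of \cite[\S6.1]{JF}.

\begin{prop}\label{PropTau2}
There is a superconformal vector $\tau_2\in V_L$ fixed by an
elementary abelian subgroup $A<H$ of order $2^6$ that acts faithfully
on each copy of $\gt{e}_7$.
\end{prop}
\begin{proof}
The standard $\FF_2^3$-grading of the octonions induces a grading of
the Lie algebra $\gt{g}_2$. The trivial component vanishes, and the
seven components $\gt{h}_p$, for $0\neq p\in\FF_2^3$, are mutually
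orthogonal and two dimensional. Apply the boson-fermion correspondence
to each $\gt{h}_p$. This identifies the free fermion SVOA on
$\gt{g}_2$ with $V_{\ZZ^7}$, and it identifies the trivial component
of the grading with $V_K$, where
\begin{equation*}
K=\Bigl\{(x_p)\in\ZZ^7\ \Big|\ \sum_px_p\,p=0\text{ in }\FF_2^3\Bigr\}.
\end{equation*}
The cubic superconformal vector is $\Aut(\gt{g}_2)$-invariant, so it
lies in $V_K$. The lattice $K$ is the preimage of the Hamming code of
length $7$, and so $K\cong\sqrt2E_7^*$ \cite{CS}.

The sublattices $K_\pm=\{(u,\pm u)\mid u\in E_7^*\}$ of $L$ are
orthogonal copies of $K$. Thus $V_L$ contains $V_K\otimes V_K$, with
the same conformal element. Let $\tau_2$ be the sum of the
superconformal vectors of the two factors.

For $\alpha\in E_7$, the inner automorphism
$\exp(\pi\ii(\alpha,-\alpha)(0))$ acts on the summand of $V_L$ indexed
by $(u,v)$ as $(-1)^{\alpha\cdot(u-v)}$. This sign is $1$ on $K_+$ and
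$K_-$, so $\tau_2$ is fixed. The automorphism is trivial if
$\alpha\in2E_7^*$, and is otherwise non-trivial on both copies of
$\gt{e}_7$. So we obtain a group $A\cong E_7/2E_7^*$ of order $2^6$,
as required.
\end{proof}

\subsection{Symmetries}

We use the following properties of $S=U_3(8)$ \cite{ATLAS}. Its proper
subgroups have index at least $513$, and its non-trivial projective
representations have degree at least $56$. A Sylow $2$-subgroup has
exactly seven involutions, and the outer automorphism group has order
$18$. Hence $\Aut(S)$ has no elementary abelian subgroup of order
$2^5$.

We also use the classification by Griess and Ryba \cite{GR} of the
finite simple subgroups of $\Aut(\gt{e}_7)$. The only ones of order
divisible by $19$ are $L_2(19)$, $L_2(37)$ and $U_3(8)$. This step
depends on the classification of finite simple groups.

\begin{lem}\label{LemOver}
Let $\Gamma<\Aut(\gt{e}_7)$ be a finite group containing a subgroup
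$S\cong U_3(8)$ that acts irreducibly on $\gt{e}_7$. Then $\Gamma$
embeds in $\Aut(S)$.
\end{lem}
\begin{proof}
Let $N$ be a minimal normal subgroup of $\Gamma$. The group $S$
permutes the isotypic components of $\gt{e}_7$ under $N$ transitively.
There are at most $133$ of these, so there is only one. By Clifford
theory $\gt{e}_7=M\otimes M'$, where $M$ is an irreducible $N$-module
and $S$ acts projectively on both factors. A scalar automorphism of
$\gt{e}_7$ is trivial, so $\dim M>1$. Now $133=7\cdot19$, and $S$ has
no non-trivial projective representation of degree $7$ or $19$. Hence
$N$ acts irreducibly.

So $N$ is a product of non-abelian simple groups, and $\gt{e}_7$ is a
tensor product of non-trivial modules for them. There are thus at most
two factors. If there were two, the perfect group $S$ would normalize
each, and would again act projectively in degrees $7$ and $19$. So $N$
is simple. Its centralizer is trivial by Schur's lemma, so $\Gamma$
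embeds in $\Aut(N)$. Since the outer automorphism group of $N$ is
solvable, $S\leq N$. The result of Griess and Ryba now gives $N=S$.
\end{proof}

\begin{thm}\label{Thm14}
The $N=1$ SVOAs $(V_L,\tau_1)$ and $(V_L,\tau_2)$ are not isomorphic.
In particular there are at least two isomorphism classes of self-dual
unitary $N=1$ SVOAs with rank $14$, no small elements, and even part
$V_{E_7\oplus E_7}$.
\end{thm}
\begin{proof}
The stabilizer of $\tau_1$ in $E_7(\CC)\times E_7(\CC)$ is an
algebraic group. Its Lie algebra is zero by (\ref{Ward}), so it is
finite. Let $\Gamma$ be its image in the automorphism group of the
first copy of $\gt{e}_7$. Then $\Gamma$ embeds in $\Aut(U_3(8))$ by
Lemma~\ref{LemOver}.

Suppose that $g\tau_2=\tau_1$ for some $g\in\Aut(V_L)$. Then
$gAg^{-1}$ lies in $H$ and fixes $\tau_1$. It acts faithfully on each
copy of $\gt{e}_7$, since $g$ permutes the two copies. So $\Gamma$
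contains an elementary abelian group of order $2^6$, which is
impossible.
\end{proof}

By Theorem~\ref{ThmReal} both structures can be represented by real
vectors, as the conventions of \cite{JF} require. So
Theorem~\ref{Thm14} disproves the uniqueness conjectured there. By
\cite{HM}, no self-dual SVOA of rank below $14$ other than
$V_{D_{12}^+}$ is nice in their sense and has odd vectors but no small
elements. Thus $14$ is the first rank in which self-duality and the
absence of small elements allow more than one such $N=1$ SVOA.

\end{document}
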